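\documentclass[leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}

\begin{document}
\title{Stable In-Place Sorting with $n\log n+\Oh(n)$ Comparisons\\ and Linearly Many Moves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ideally, a sorting algorithm is stable, works in place, moves elements only $\Oh(n)$ times, and needs only $n\log n+\Oh(n)$ comparisons. Any three of these properties are known to be compatible. With all of the first three, however, the best known bound on the number of comparisons is $\Oh(n\log n)$.

In this work we obtain all four at once. Our algorithm is randomized, and on every input it meets the comparison bound with high probability. Like QuickMergesort, it borrows its temporary space from another part of the array and chooses pivots from a small sample.

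We also give a deterministic version that profits from equal keys. If the key frequencies have entropy $H$, it sorts stably and in place with $\Oh(n)$ moves and $nH$ three-way comparisons, up to an additive term of $n$ times any fixed iterated logarithm of $H$. With $\Oh(n\log^* n)$ moves, $nH+\Oh(n)$ comparisons suffice.

\smallskip
\noindent\textbf{keywords:} in-place sorting, stable sorting, data movement, multisets, analysis of algorithms
\end{abstract}

\section{Introduction}

The cost of sorting is traditionally measured in comparisons, element moves and extra space. For $n$ elements, $n\log n-\Oh(n)$ comparisons and $\Omega(n)$ moves are unavoidable ($\log$ is to base 2), and the best one can hope for in terms of space is a constant number of variables. In addition, one often wants the algorithm to be \emph{stable}, that is, to keep elements with equal keys in their input order. The question whether these goals can be reached together goes back to Munro and Raman \cite{MR92}.

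Without stability, much is known. Franceschini and Geffert \cite{FG05} were the first to sort in place with $\Oh(n)$ moves and $\Oh(n\log n)$ comparisons. Geffert and Gajdo\v{s} \cite{GG11} lowered the number of comparisons to $n\log n+\Oh(n\log\log n)$. Recently, Xu and Chick \cite{XC26} reached $n\log n+\Oh(n)$ with a randomized algorithm. They also gave a deterministic one with $n\log n+\Oh(n\log^{(t)}n)$ comparisons and $\Oh(tn)$ moves, where $\log^{(t)}$ is the $t$-fold logarithm. As they point out, both algorithms are unstable.

Stable algorithms have lagged behind. For in-place sorting with linearly many moves, Munro and Raman \cite{MR96} needed $\Oh(n^{1+\varepsilon})$ comparisons, and Franceschini \cite{Fra07} obtained $\Oh(n\log n)$. To our knowledge, even the leading constant $1$ has remained open.

Stability only matters if keys repeat, and then fewer comparisons may be enough. If the key $v$ occurs $n_v$ times, the right measure is $nH=\sum_v n_v\log(n/n_v)$, up to lower-order terms \cite{MS76,MR91}. Munro and Raman \cite{MR91} reach this bound in place with an unstable variant of Heapsort. Katajainen and Pasanen \cite{KP94} sort stably and in place in time $\Oh(nH+n)$. Neither algorithm has a linear bound on the number of moves.

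Our use of temporary space resembles that of the median-of-medians QuickMergesort of Edelkamp and Wei\ss\ \cite{EW18}. It merges by swapping with \emph{dummy} elements from another part of the array, a technique that goes back to Kronrod \cite{Kro69}. Their key observation is that the less temporary space the merging needs, the weaker the pivots may be, so that they can be taken from a small sample. The dummies get shuffled, and therefore QuickMergesort is not stable.

\paragraph{Contribution.}
We present a stable in-place algorithm with $\Oh(n)$ moves and, with high probability, $n\log n+\Oh(n)$ comparisons (Theorem~\ref{thm:rand}). This settles the stable case of the problem above for randomized algorithms. We also present a deterministic stable in-place algorithm with $\Oh(n)$ moves whose number of comparisons is $nH$ up to lower-order terms (Theorem~\ref{thm:det}). We do not obtain a deterministic algorithm for which both the number of moves and the additive term are linear.

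In our algorithms, pivots from a sparse sample cut every merge into slices so small that $m^{1/4}$ dummies suffice for sorting $m$ elements. So few dummies can be chosen with distinct keys, and then shuffling them does no harm.

For merging a slice we use the layout of \cite{FG05,GG11,XC26}, namely a sorted array of separators, unsorted blocks, and small queues in front of the blocks. We modify it so that it is stable and profits from runs and from equal keys. The main obstacle is that finding the end of a queue costs comparisons. Writing to a random free cell would avoid this, but would lose the order of arrival. Our solution is to show that the queues are expensive only if the input is clustered at a certain scale, and that such clustering makes a merge at the same scale cheaper. Randomness is used only to find a scale at which the savings cover the losses.

\paragraph{Outline.}
In Section~\ref{sec:prelim} we fix the model and collect some tools. In Section~\ref{sec:main} we develop the merging procedures, explain where the dummies come from, and analyze the two algorithms. Section~\ref{sec:concl} lists open questions.

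\section{Preliminaries}\label{sec:prelim}

Elements can only be compared and moved. An algorithm is \emph{in place} if, besides the array, it uses $\Oh(1)$ cells for elements and $\Oh(1)$ words of $\Theta(\log n)$ bits with the usual arithmetic and Boolean operations. By \emph{work} we mean the total number of operations of all kinds. Comparisons are three-way ($<,=,>$), except in Section~\ref{sec:rand}, where two-way comparisons suffice. We assume that $n$ is large and write $\log^+y=\max\{0,\log y\}$.

We write $x\prec y$ if $x$ precedes $y$ in the stably sorted output. A sequence is \emph{faithful} if its equal keys appear in input order. In a faithful sequence, one two-way comparison decides whether $x\prec y$. A \emph{run} is a sequence sorted by $\prec$.

For a set $X$ in which the key $v$ occurs $z_v$ times, let
\[
\Phi_B(X)=\sum_v z_v\log^+(B/z_v).
\]
Since entropy is concave, $\sum_i\Phi_{|X_i|}(X_i)\le nH$ for disjoint parts $X_i$ of the input. We need two more inequalities.

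\begin{lemma}\label{lem:phi}
\begin{enumerate}
\item[(a)] If $X$ is divided into $p$ intervals $Y_i$ of the order $\prec$, then $\sum_i\Phi_B(Y_i)\le\Phi_B(X)+2|X|+pB$.
\item[(b)] If $X$ is divided into $k$ sets $X_i$ of size at most $L$, then $\Phi_k(X)+\sum_i\Phi_L(X_i)\le\Phi_{kL}(X)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) An interval with only one key contributes at most $B$. A key with $z$ copies occurs in at most two of the other intervals. For $a\le z$ we have $a\log^+(B/a)\le a\log^+(B/z)+z$.

(b) Let a key have $a_i$ copies in $X_i$ and $z$ copies in total. Its contribution to $\Phi_{kL}(X)-\sum_i\Phi_L(X_i)$ is $\sum_i a_i\log(ka_i/z)$. This is nonnegative by convexity. It is also at least $z\log(k/z)$, because every nonzero $a_i$ is at least $1$.
\end{proof}

\subsection{Linear-time tools and the bit memory}\label{sec:bits}

We rely on the following known results.

\begin{lemma}[\cite{Tra77,GKP00,KP92,KP94}]\label{lem:tools}
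The following can be done in place with linear work.
\begin{enumerate}
\item[(a)] Merging two adjacent sorted sequences stably.
\item[(b)] Rearranging a faithful segment so that it stays faithful, its $r$-th element with respect to $\prec$ is at position $r$, and exactly the smaller elements precede it.
\end{enumerate}
\end{lemma}
Part (b) consists of the stable selection of \cite{KP94} followed by two stable partitionings \cite{KP92}. Part (a) gives a stable in-place \emph{binary Mergesort} with $\Oh(N\log N)$ work for $N$ elements.

Both of our algorithms begin by encoding bits in pairs of elements \cite{Mun86}. Let $\beta=\Theta(n/\log n)$ with a sufficiently large constant. By Lemma~\ref{lem:tools}(b) we bring the $\beta$ smallest elements to the front of the array $A$ and the $\beta$ largest to the back. Then we sort both parts by binary Mergesort. This is $\Oh(n)$ work.

If $A[\beta]$ and $A[n-\beta+1]$ have the same key, the array is now sorted. Otherwise $A[i]$ and $A[n-\beta+i]$ have different keys for every $i\le\beta$, and their order represents a bit. A comparison reads this bit and a swap flips it. In this \emph{bit memory}, a RAM step on numbers of $\Oh(\log N)$ bits costs $\Oh(\log N)$ work. Our procedures are nested to constant depth, and each gets its own region of the bit memory. At the very end all bits are reset. It remains to sort the middle part of the array, which is faithful.

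\subsection{Moving pieces}

\begin{lemma}\label{lem:pieces}
Let a segment of length at most $N$ be cut into $\Oh(N/\log^4N)$ pieces. Suppose that their boundaries and a new order of the pieces are stored in the bit memory. Then the pieces can be put into this order with $\Oh(N)$ work and $\Oh(N/\log N)$ bits.
\end{lemma}
\begin{proof}
Divide the segment into pages of $p=\ceil{\log^2N}$ cells. Compute for each piece the distance $\delta$ by which it has to be shifted. If the piece is longer than $p$, rotate it to the right by $\delta\bmod p$ cells. Afterwards, all its elements except the fewer than $p$ that wrapped around have the same distance from their targets, and this distance is a multiple of $p$.

Call a page \emph{good} if it is filled with such elements of a single piece. The target of a good page is again a page, and there are only $\Oh(1)$ other pages per piece. Extend the map from good pages to their targets to a permutation of all full pages. Apply it by following its cycles, swapping whole pages.

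Now only the $\Oh(N/\log^2N)$ elements of the other pages can be misplaced. We know their positions and their targets, so we can permute them individually along cycles. All tables have $\Oh(N/\log^2N)$ entries. Even if we sort them and use binary search for each access, this amounts to $\Oh(N/\log N)$ RAM steps, which is $\Oh(N)$ work.
\end{proof}

\section{Stable Sorting with Linearly Many Moves}\label{sec:main}

We sort a faithful segment $X$ of at most $m$ elements, where $m$ is a power of two, by a multiway Mergesort with a constant number of \emph{rounds}. Before a round, $X$ consists of runs of length $L$, except that the runs at the end may be shorter or empty. Initially $L=1$. A round with \emph{fan-in} $k$ merges each \emph{group} of $k$ consecutive runs. Both $k$ and $L$ are powers of two, and $kL\le m$.

\subsection{Undersampling}\label{sec:slices}

The first step is to cut a group into small independent merging problems. As in \cite{EW18}, pivots with a weak guarantee are good enough. We obtain them by regular sampling (compare \cite{SS92}).

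\begin{lemma}\label{lem:slices}
There is a power of two $q\le L$ with $q=\Oh(\log^4(k\log n))$ such that, with $\Oh(kL)$ work, a group can be rearranged into $\Oh(L/q)$ \emph{slices}. The slices are intervals of $\prec$ and appear in increasing order. Each has at most $kq$ elements and is the concatenation of its intersections with the $k$ runs, in their original order. If there is more than one slice, then $q\ge\log k$.
\end{lemma}
\begin{proof}
Let $q\ge2$ be the least power of two with $q\ge\log^4(kL)$. If $q\ge L$, we set $q=L$ and keep the group as one slice. Otherwise we take every $(q/2)$-th element of each run as a sample and sort pointers to the samples in the bit memory. Every $k$-th sample in this order is a pivot. The pivots define at most $3L/q$ slices with at most $k$ samples each. A run with $s$ samples in a slice has fewer than $(s+1)q/2$ elements in it. Hence a slice has at most $kq$ elements.

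We locate each pivot in each run by binary search. This cuts the group into $\Oh(kL/q)$ pieces, which we rearrange by Lemma~\ref{lem:pieces}. Sorting and searching take $\Oh((kL/q)\log(kL))$ RAM steps, so the total work is $\Oh(kL)$.

At this point $q=\Oh(\log^4n)$. Applying the procedure once more to each slice, with $q$ in place of $L$, gives the claimed bound.
\end{proof}

The boundaries of the pieces are available in the bit memory, and reading all of them is within the same bound. Suppose now that every slice $Z$ is sorted with $\Phi_k(Z)+\Oh(kq)$ comparisons. By Lemma~\ref{lem:phi}(a), a group $G$ then costs $\Phi_k(G)+\Oh(kL)$. By Lemma~\ref{lem:phi}(b) these costs telescope, so that a constant number of rounds sorts $X$ with
\begin{equation}\label{eq:total}
\Phi_m(X)+\Oh(m)
\end{equation}
comparisons.

\subsection{Narrow merges}\label{sec:narrow}

We call a round \emph{narrow} if $k\le\sqrt{\log n}$. In this case a slice has only $\Oh(\sqrt{\log n}\,(\log\log n)^4)$ elements. So a table with one index per element fits into $\Oh(1)$ words, an observation also used in \cite{KP99,XC26}. We compute the sorted order in such tables and then permute the slice along cycles with $\Oh(kq)$ moves.

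To find the order, we follow Munro and Spira \cite{MS76}. We first join the equal keys of each run into a list. Then we merge the runs along a balanced binary tree, concatenating two lists whenever their keys turn out to be equal. Each comparison outputs a list. On a level with $k/2^j$ runs, a key with $z$ copies has at most $\min\{z,k/2^j\}$ lists. The sum over all levels is at most $z\log^+(k/z)+\Oh(z)$.

Thus a slice $Z$ costs $\Phi_k(Z)+\Oh(kq)$ comparisons and a proportional amount of time. By \eqref{eq:total} we obtain:

\begin{lemma}\label{lem:small}
For $m=\log^{\Oh(1)}n$, a constant number of narrow rounds sorts $X$ with $\Oh(m)$ moves and $\Phi_m(X)+\Oh(m)$ comparisons, in time $\Oh(\Phi_m(X)+m)$.
\end{lemma}

\subsection{Wide merges}\label{sec:wide}

Now assume that we have a \emph{buffer} of $w\le\sqrt n$ dummy elements whose order may be destroyed. A round is \emph{wide} if $\log n\le k\le\sqrt w$. Let $\lambda=\Theta(\log k)$ be a power of two, and put
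\[
N=kq,\qquad b=\lambda^5,\qquad K=N/b=2^h .
\]
Since $q=\Oh(\log^4k)$ and $n$ is large, we have $q\le b\le k$ and $2\lambda\le b$. Moreover, $h=\Oh(\lambda)$.

We swap the elements of a slice $Z$, from left to right, into a data structure inside the buffer. The structure will occupy $\Oh(N\lambda)$ cells and $\Oh(N\lambda)$ bits, which is less than $k^2\le w$.

\paragraph{The structure.}
Most elements are kept in \emph{blocks}. A block consists of its smallest element, the \emph{head}, and a faithful \emph{body} of at most $2b$ further elements. The first block has the imaginary head $-\infty$. The blocks are intervals of $\prec$ among the elements they contain. They are distributed in increasing order over $K$ \emph{bins}, numbered from $0$. Between two insertions every bin has one, two or three blocks.

Each bin has six fixed cells for heads. The addresses and sizes of the bodies are stored in the bit memory. We write $T[j]$ for the key of the first head in bin $j$, and set $T[K]=\infty$.

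If $|Z|<K$, we sort $Z$ by binary Mergesort. Otherwise we sort its first $K-1$ elements in this way and make them the heads of the bins $1,\dots,K-1$, with empty bodies. Either case needs $\Oh(Kh)=\Oh(N)$ work.

For each further element $x$ we perform a binary search. It starts with the interval $[0,K)$ of bins. In the interval $[a,a+2^i)$ it compares $x$ with $T[a+2^{i-1}]$. On equality it stops at the \emph{node} $a+2^{i-1}$, and otherwise it continues in one half, until a single bin is left. Every node and every bin has a first-in first-out \emph{queue} of capacity $\lambda$, and $x$ is appended to the queue where its search ends. We maintain the following invariant.
\begin{quote}
Every queued element is in the queue where a search for its key would currently end. It arrived later than all elements with the same key in the blocks.
\end{quote}
We postpone the implementation of the queues. For now we assume that emptying a queue costs $\Oh(\lambda)$ work.

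\paragraph{Flushing.}
A full queue is \emph{flushed}: in order of arrival, each of its elements $x$ is appended to the last block whose head has a key at most that of $x$. By the invariant, the blocks remain faithful intervals of $\prec$. All elements of a queue go to the same bin. For the queue of a node, this is the last bin $j$ for which $T[j]$ equals the key of the node, and we find it by binary search. We load the data of this bin into $\Oh(1)$ words, and so a flush costs $\Oh(\lambda)$ work.

As soon as a body has $2b+1$ elements, we \emph{split} it by Lemma~\ref{lem:tools}(b). The median becomes the head of a new block in the same bin, and both bodies have $b$ elements. Splits do not change $T$. Every split is preceded by more than $b$ additions to its block since that block was created or last split. Hence there are at most $K$ splits and at most $2K$ blocks, and all splits together cost $\Oh(N)$.

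\paragraph{Rebalancing.}
If a flush leaves a bin with more than three blocks, we rebalance as in a sparse table \cite{IKR81}. For $i=1,2,\dots$ let $I$ be the aligned interval of $2^i$ bins that contains this bin. We flush the queues of the bins and inner nodes of $I$. Their elements have searches that pass through $I$, so they go to bins of $I$. We stop as soon as $I$ has at most $(3-i/h)2^i$ blocks, which is the case at the latest for $i=h$.

Then we spread the blocks of $I$ evenly over its bins, moving only heads, addresses and sizes. Every bin gets one to three blocks. The array $T$ changes only at inner nodes of $I$, and all queues below $I$ are empty. So the invariant is preserved.

During this process, bin $j$ receives elements from at most two queues: its own and the one for the key $T[j]$. These are at most $2\lambda\le b$ elements. Thus each block splits at most once, and a bin never has more than six blocks.

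A rebalancing that stops at $i$ costs $\Oh(2^i\lambda)$, not counting splits. If $2^i\le4h$, we charge this to the split that caused it. Otherwise, one half $I'$ of $I$ has more than $(3-(i-1)/h)2^{i-1}$ blocks. Initially, and after every rebalancing of an interval properly containing $I'$, it had at most $(3-i/h)2^{i-1}+1$ blocks. So at least $2^{i-2}/h$ splits have occurred in $I'$ since the last such moment. We charge $\Oh(h\lambda)$ to each of them. A split is charged at most once for every $i$, and the total is $\Oh(Kh^2\lambda)=\Oh(N)$.

\paragraph{Searching.}
Let $d(x)$ be the number of comparisons of the binary search for $x$, and let $x$ be the $c$-th element of $Z$ with its key. At most $\lambda$ earlier copies of the key are queued. The others lie in consecutive blocks of at most $2b+1$ elements, and all of these blocks except the first have a head with this key. Therefore, at least $c/(9b)-\Oh(1)$ consecutive entries of $T$ are equal to the key.

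Among $2^j$ consecutive nodes, one is divisible by $2^j$, and the search stops at the latest at this node, after at most $h-j$ comparisons. Hence
\begin{equation}\label{eq:depth}
d(x)\le\log\frac{N}{\max\{b,c\}}+\Oh(1).
\end{equation}

We can avoid the first $\log q$ comparisons because $Z$ consists of only $k$ runs. Call an aligned interval \emph{high} if it has at least $K/q$ bins. There are fewer than $2q$ high intervals. At the beginning of a run and after a rebalancing, the search starts at $[0,K)$. In all other cases it starts at the last high interval visited by the previous search. From there it climbs to the enclosing interval as long as the key of $x$ is at least $T[j]$, where $j$ is the right end of the current interval. Then it descends as usual.

As the keys of a run do not decrease, this search ends in the same queue as the plain one. Between two fresh starts, every high interval is entered and left at most once. So the climbing and the first $\log q$ levels cost $\Oh(N+(k+K)q)=\Oh(N)$ in total. By \eqref{eq:depth}, the remaining levels cost at most $\log^+(k/\max\{b,c\})+\Oh(1)$ for $x$. For a key with $z$ copies this sums to $z\log^+(k/\max\{b,z\})+\Oh(z)$.

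\paragraph{Output.}
Finally we flush all queues and swap the blocks back in increasing order, each head before its body. This returns all dummies to the buffer. We sort every block by Lemma~\ref{lem:small} with $m=4b$. By Lemma~\ref{lem:phi}(a) this takes $\Phi_{4b}(Z)+\Oh(N)$ comparisons. Since
\[
\log^+\frac{k}{\max\{b,z\}}+\log^+\frac{4b}{z}\le\log^+\frac kz+2,
\]
we have shown:

\begin{lemma}\label{lem:wide}
Apart from the cost of appending to the queues, a wide round sorts a slice $Z$ with $\Oh(N)$ moves and $\Phi_k(Z)+\Oh(N)$ comparisons, in time $\Oh(\Phi_k(Z)+N)$. Moreover, $\sum_x d(x)\le\Phi_N(Z)+\Oh(N)$.
\end{lemma}

\subsection{Obtaining the buffer}\label{sec:buffer}

Dummies with distinct keys can be restored by sorting them \cite{Tra77}. We do not know in advance how many distinct keys there are, so we collect them as we go.

We sort the array from left to right in \emph{chunks}. The first chunk has length $m$, a power of $16$ with $\log^8n\le m<16\log^8n$. Chunks of this length need only narrow rounds. A sorted chunk of length $m$ is \emph{rich} if it contains more than $\sqrt m$ distinct keys. After a chunk that is not rich, we continue with the same length.

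From a rich chunk we extract a new buffer, consisting of the first occurrences of $w=\sqrt m$ distinct keys. We gather them by rotating the collected elements up to the next first occurrence, and finally to the front of the chunk. This is $\Oh(m+w^2)=\Oh(m)$ work. Then we continue with chunks of length $m^2=w^4$. When a buffer is no longer needed, we sort it and merge it stably with the rest of its chunk, again with $\Oh(m)$ work.

The last chunk may be incomplete. For it we use the least power of two that bounds its length as $m$.

It remains to merge the sorted chunks. A rich chunk longer than $\sqrt n$ is followed by at most one more chunk. So the rich chunks before the last two chunks have total length at most $2\sqrt n$. A complete chunk that is not rich has at most $m/\log^4n$ keys. Hence, all chunks except the last two together consist of $\Oh(n/\log^4n)$ pieces, each of which contains a single key. We find these pieces by a scan, sort pointers to them stably in the bit memory, and apply Lemma~\ref{lem:pieces}. Two applications of Lemma~\ref{lem:tools}(a) add the last two chunks. This proves:

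\begin{lemma}\label{lem:chunks}
With $\Oh(n)$ additional work, stable in-place sorting reduces to sorting disjoint faithful chunks $X$ with $m/2<|X|\le m$. For each of them, either $m=\Oh(\log^8n)$, or a buffer is available whose size $w$ is a power of four with $\log^4n\le w\le\sqrt n$ and $m\le w^4$.
\end{lemma}

\subsection{Deterministic version}\label{sec:det}

We sort a chunk as follows. If $m=\Oh(\log^8n)$, we use Lemma~\ref{lem:small}. Otherwise, while $m/L\ge\log n$, we perform a wide round with $k=\min\{\sqrt w,m/L\}$. After at most eight such rounds, $\Oh(1)$ narrow rounds finish the job. By \eqref{eq:total} and Lemmas~\ref{lem:wide} and~\ref{lem:chunks}, everything except appending to queues costs $nH+\Oh(n)$ comparisons and $\Oh(n)$ moves.

The queues give a trade-off like the one of Xu and Chick \cite{XC26}. Let $1\le t\le\log^*n$, and let $\ell_t$ be the $t$-fold iterate of $y\mapsto\log(2+y)$. Put $e_0=\log\lambda$ and $e_{i+1}=\ceil{2\log e_i}$. We end this sequence at $e_t$ or at the first value that is at most $8$.

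A queue consists of arrays of lengths $2^{e_i}$, each with a binary counter in the bit memory. New elements are appended to the shortest array. A full array is appended to the next longer one, and the queue is full when the longest array is full. This preserves the order of arrival. It takes $\Oh(t)$ moves per element, since an increment flips an amortized constant number of bits. Emptying a queue costs $\Oh(\lambda)$.

Unless array $i$ is the shortest, its counter is read once per $2^{e_{i+1}}\ge e_i^2$ elements. As $\sum_i1/e_i=\Oh(1)$, this costs $\Oh(1)$ per element. It remains to count the reads of the counter of the shortest array.

There are $\Oh(\sqrt{\log n})$ queues with depth $d(x)\le\frac12\log\log n$. For them we keep this counter in $\Oh(1)$ words, where reading it needs no comparisons. For all other queues we have $e_0\le Cd(x)$ with a constant $C\ge16$. Since $e\le Cy$ implies $\ceil{2\log e}\le C\log(2+y)$, the counter has $\Oh(\ell_t(d(x)))$ bits.

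By Lemmas~\ref{lem:wide} and~\ref{lem:phi}, the depths $d(x)$ in one wide round on a chunk $X$ sum to at most $\Phi_m(X)+\Oh(m)$. So altogether there are $\Oh(n)$ insertions of total depth $\Oh(nH+n)$. The function $\ell_t$ is concave and increasing, is at least $1$, and has slope at most $1$. By Jensen's inequality, the counters therefore cost $\Oh(n\,\ell_t(H))$ comparisons. For $t=\log^*n$ we have $\ell_t(H)=\Oh(1)$. This proves:

\begin{theorem}\label{thm:det}
For every $1\le t\le\log^*n$ there is a deterministic stable in-place sorting algorithm with $\Oh(tn)$ moves, $nH+\Oh(n\,\ell_t(H))$ three-way comparisons, and running time $\Oh(nH+tn)$. The hidden constants do not depend on $t$. In particular, $nH+\Oh(n)$ comparisons are possible with $\Oh(n\log^*n)$ moves.
\end{theorem}

\subsection{Randomized version}\label{sec:rand}

Now we aim at $n\log n+\Oh(n)$ two-way comparisons with $\Oh(n)$ moves. Wherever the work is linear, we simulate a three-way comparison by two two-way comparisons. In the searches of a wide round we treat ``equal'' as ``greater'', so that only the queues of the bins are used and $d(x)=h$. We also change the narrow merges and the implementation of the queues.

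\paragraph{Clustering.}
Fix a chunk $X$ and a power of two $g\le\sqrt{\log n}$. For a power of two $\Lambda$, the \emph{$\Lambda$-windows} are the sets of elements that initially occupy the aligned intervals of length $\Lambda$ of the chunk. As long as $L\le\Lambda$, they still occupy these intervals.

Let $y$ be the $\prec$-predecessor of $x$ in its $\Lambda$-window. Let $\gamma(x)$ be the number of elements $z$ with $y\prec z\preceq x$ in the $g\Lambda$-window of $x$. We define
\[
s_\Lambda(x)=\log^+\frac{g}{\gamma(x)},\qquad S(\Lambda)=\sum_{x\in X}s_\Lambda(x),
\]
with $s_\Lambda(x)=0$ if $y$ does not exist. Note that $0\le S(\Lambda)\le m\log g$. A large value of $S(\Lambda)$ means that the $\Lambda$-windows interleave in long stretches. This makes them cheap to merge.

\begin{lemma}\label{lem:save}
A narrow round with fan-in $g$ on runs of length $\Lambda$ can be performed with $\Oh(m)$ moves and $|X|\log g-\frac12S(\Lambda)+\Oh(m)$ two-way comparisons, in time $\Oh(mg)$.
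\end{lemma}
\begin{proof}
As before, we compute the order of a slice in $\Oh(1)$ words. We merge its runs one after the other into the sorted list $U$ of the elements of the earlier runs, using a variant of the method of Hwang and Lin \cite{HL72}.

To place $x$, we start where the previous element of its run was placed, or at the beginning of $U$. We advance in steps of $g$ elements as long as possible. There are at most $|U|/g\le q$ such steps per run. Now some number $\delta<g$ of elements of $U$ remains to be skipped. We test whether $\delta<g/4$, $\delta<g/16$, and so on, until a test fails or the bound drops below $1$. If $e$ tests succeed, a binary search finds $\delta$ with $\log g-2e$ further comparisons. In total these are at most $\log g-e+\Oh(1)$ comparisons.

If the predecessor of $x$ lies in the same slice, then $\delta<\gamma(x)$, and hence $e\ge\floor{s_\Lambda(x)/2}$. For at most $g$ elements per slice the predecessor lies in an earlier slice. This can only happen if $q\ge\log g$, so the lost savings are at most $gq$ per slice.
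\end{proof}

We use Lemma~\ref{lem:save} for all narrow rounds, ignoring the savings where we do not need them. Then a block $Y$ is sorted with $|Y|\log(4b)+\Oh(b)$ comparisons, and a search costs $\log(k/b)+\Oh(1)$ amortized. So, apart from the queues, a wide round costs $|X|\log k+\Oh(m)$ comparisons.

\paragraph{Queues indexed by time.}
Consider a wide round with $\lambda=g^2$, so that $b=g^{10}$. Let $\Lambda=kL$ be the length of the runs it produces. We divide the $k$ runs of a group into $b$ \emph{epochs} of $k/b$ consecutive runs. Thus the epochs are the $(\Lambda/b)$-windows. The current epoch is kept in a word.

A queue has one array of length $\lambda$ for every epoch, with an occupancy bit for each cell. These bits lie in a region of their own and are zero between two slices. An element is put into the first free cell of the array of the current epoch, which we find by exponential search on the bits. A binary counter tells us when the queue holds $\lambda$ elements. We never read this counter as a whole: an increment inspects only the bits that it flips, and their amortized number is constant.

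A flush visits the arrays from the epoch of the previous flush of this queue up to the current epoch, and clears their bits. This yields the elements in order of arrival. It costs $\Oh(\lambda)$ plus $\Oh(1)$ for every epoch that has passed, and the latter adds up to $\Oh(Kb)=\Oh(N)$ per slice.

Call the elements of one epoch that leave a queue in the same flush a \emph{batch}, and let $c(x)$ be the size of the batch of $x$. Appending $x$ costs an amortized $\Oh(1)$ moves and $2\log c(x)+\Oh(1)$ comparisons. The next lemma says that batches can only be large if there is clustering just below the scale $\Lambda$.

\begin{lemma}\label{lem:loss}
In such a wide round, $\displaystyle\sum_x\log c(x)\le2\sum_{i=1}^{10}S(\Lambda/g^i)+\Oh(m)$.
\end{lemma}
\begin{proof}
The final blocks of the slices are $\prec$-intervals of their group and have at most $4b$ elements. For $0\le i\le10$ let $c_i(x)$ be the number of elements that lie both in the final block of $x$ and in its $(g^i\Lambda/b)$-window.

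We first compare $c$ with $c_0$. Right after its flush, a batch $D$ lies in at most six blocks. The later splits of these blocks form at most six binary trees, whose leaves are final blocks. Let $\sigma(x)$ be the depth of the leaf containing $x$, and let $c'(x)\le c_0(x)$ be the number of elements of $D$ in this leaf. By the inequalities of Kraft and Gibbs,
\[
\sum_{x\in D}\log\frac{|D|}{c'(x)}\le\sum_{x\in D}\bigl(\sigma(x)+\log6\bigr).
\]
A split involves at most $2b+2$ elements, and there are at most $K$ splits per slice. So the depths $\sigma(x)$ sum to $\Oh(N)$ per slice, and
\begin{equation}\label{eq:c0}
\sum_x\log c(x)\le\sum_x\log c_0(x)+\Oh(m).
\end{equation}

Next fix $i<10$ and put $\Lambda'=g^i\Lambda/b$. Consider an intersection of a final block with a $\Lambda'$-window that has $c_i\ge2$ elements. All of them except the smallest have their predecessor in the intersection, and their values $\gamma$ sum to at most $c_{i+1}$. Since $\log^+(g/\gamma)$ is convex and nonincreasing in $\gamma$, their values $s_{\Lambda'}$ sum to at least
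\[
(c_i-1)\log^+\frac{g(c_i-1)}{c_{i+1}}\ \ge\ \frac{c_i}{2}\log^+\frac{g\,c_i}{2c_{i+1}} .
\]
As $c_0(x)\ge2$ implies $c_i(x)\ge2$, it follows that
\[
2S(g^i\Lambda/b)\ \ge\sum_{x:\,c_0(x)\ge2}\log\frac{g\,c_i(x)}{2c_{i+1}(x)} .
\]
When we sum over $i=0,\dots,9$, the terms for $x$ telescope to
\[
\log\frac{b\,c_0(x)}{2^{10}c_{10}(x)}\ \ge\ \log c_0(x)-12 .
\]
Together with \eqref{eq:c0} this proves the lemma.
\end{proof}

\paragraph{Choosing the scale.}
We balance the losses of Lemma~\ref{lem:loss} against the savings of Lemma~\ref{lem:save} by averaging over shifts, in the spirit of \cite{HM85}. Let $\mu=\Theta(\log^4n)$ be a power of two. Chunks with $m=\Oh(\log^8n)$ are again sorted by narrow rounds. On the other chunks we perform \emph{steps} as long as
\[
\kappa=\min\{\sqrt w,\ m/(L\mu)\}
\]
is at least $\log^2n$.

In a step, $g$ is the largest power of two with $g\le\sqrt{\log\kappa}$. We choose a \emph{shift} $u$ with $0\le u<\log g$. The step consists of one wide round with fan-in $k=\kappa/g^{80+u}$, followed by $80$ narrow rounds with fan-in $g$. For large $n$ we have $k\ge\sqrt\kappa\ge\log n$ and $g^2=\Theta(\log k)$, so the wide round is admissible.

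The step multiplies $L$ by $\kappa/g^u$. Put $\Lambda_u=\kappa L/g^{80+u}$, where $L$ is the run length before the step. By Lemmas~\ref{lem:save} and~\ref{lem:loss}, the step needs at most $|X|\log(\kappa/g^u)+D_u+\Oh(m)$ comparisons, where
\[
D_u=4\sum_{i=1}^{10}S(\Lambda_u/g^i)-\frac12\sum_{i=0}^{79}S(\Lambda_ug^i).
\]
Note that $\Lambda_{u+1}=\Lambda_u/g$. Hence in $\sum_uD_u$ all scales, except for $\Oh(1)$ at the two ends of the range, have the coefficient $4\cdot10-80/2=0$. Each of the exceptions contributes $\Oh(m\log g)$. Since there are $\log g$ shifts, \emph{the average of the $D_u$ is at most $\Oh(m)$}.

A random shift would therefore be good in expectation. To get a good shift with high probability, we estimate the $D_u$ before the step. The quotient $D_u/m$ is the mean, over the $m$ positions of the chunk, of a quantity of absolute value $\Oh(\log g)$. Positions beyond the end of $X$ count as $0$. For a given position, we can compute this quantity up to a rounding error of $\Oh(1)$ by $\Oh(1)$ scans of windows of length at most $\kappa L\le m/\mu$. No element is moved in doing so.

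For every $u$ we average over $\ceil{\log^3n}$ random positions, and we take the shift with the smallest estimate. This is $\Oh(m)$ work. By Hoeffding's inequality and a union bound, with probability $1-2^{-\Omega(\log^2n)}$ all estimates in all steps are correct up to $\Oh(1)$. In that case every chosen shift satisfies $D_u\le\Oh(m)$. In any case $D_u\le40m\log g=\Oh(m\log\log n)$.

\paragraph{Number of steps.}
A step multiplies $L$ by at least $\sqrt\kappa$, and $m\le w^4$. So there are at most $16$ steps with $\kappa=\sqrt w$. A step with $\kappa=m/(L\mu)$ reduces this quotient to $g^u\le2^{(\log\log\kappa)^2/4}$. After two such steps it is at most $2^{(\log\log\log n)^2}<\log^2n$. Then $m/L=\Oh(\log^6n)$, and $\Oh(1)$ narrow rounds complete the chunk.

Thus there are $\Oh(1)$ rounds, and the product of their fan-ins is $m$. If the shifts are good, the chunk costs $|X|\log m+\Oh(m)$ comparisons. With Lemma~\ref{lem:chunks} we conclude:

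\begin{theorem}\label{thm:rand}
There is a randomized stable in-place sorting algorithm that always performs $\Oh(n)$ moves and runs in $\Oh(n\log n)$ time. On every input it uses at most $n\log n+\Oh(n)$ two-way comparisons, both in expectation and with probability $1-2^{-\Omega(\log^2n)}$. It never uses more than $n\log n+\Oh(n\log\log n)$ comparisons.
\end{theorem}

\subsection{Summary of algorithms}

Table~\ref{tab:summary} compares the two theorems with the closest earlier results.

\begin{table}[hbt]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|l|l|}
\hline
Source & Stable & Deterministic & Comparisons & Moves\\
\hline
\cite{GG11} & no & yes & $n\log n+\Oh(n\log\log n)$ & $\Oh(n)$\\
\cite{XC26} & no & yes & $n\log n+\Oh(n\log^{(t)}n)$ & $\Oh(tn)$\\
\cite{XC26} & no & no & $n\log n+\Oh(n)$ & $\Oh(n)$\\
\cite{KP94} & yes & yes & $\Oh(nH+n)$ & $\Oh(nH+n)$\\
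\cite{Fra07} & yes & yes & $\Oh(n\log n)$ & $\Oh(n)$\\
\hline
Theorem~\ref{thm:det} & yes & yes & $nH+\Oh(n\,\ell_t(H))$ & $\Oh(tn)$\\
Theorem~\ref{thm:rand} & yes & no & $n\log n+\Oh(n)$ & $\Oh(n)$\\
\hline
\end{tabular}
\caption{\small In-place sorting algorithms. Recall that $H\le\log n$. The comparisons in Theorem~\ref{thm:det} are three-way. The randomized algorithm of \cite{XC26} has a smaller (exponentially small) failure probability than ours.}\label{tab:summary}
\end{table}

\section{Conclusion}\label{sec:concl}

With randomization, stable in-place sorting is possible with $\Oh(n)$ moves and a number of comparisons that is within a linear term of the lower bound. Deterministically, one can still reach the optimal leading term, even for multisets. The following questions remain open:
\begin{itemize}
\item Can Theorem~\ref{thm:rand} be derandomized? This is not settled for unstable sorting either.
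\item Can the two theorems be combined, giving $nH+\Oh(n)$ comparisons with $\Oh(n)$ moves? The queue of a frequent key fills on a time scale determined by its frequency, and a shift does not change this scale.
\item Is there a practical algorithm with similar guarantees? Our constants are very large, and we have not implemented the algorithms.
\end{itemize}

\begin{thebibliography}{99}\small
\bibitem{EW18} S.~Edelkamp and A.~Wei\ss. Worst-case efficient sorting with QuickMergesort. arXiv preprint, November 2018; ALENEX 2019.
\bibitem{Fra07} G.~Franceschini. Sorting stably, in place, with $O(n\log n)$ comparisons and $O(n)$ moves. \emph{Theory Comput. Syst.} 40:327--353, 2007.
\bibitem{FG05} G.~Franceschini and V.~Geffert. An in-place sorting with $O(n\log n)$ comparisons and $O(n)$ moves. \emph{J. ACM} 52, 2005.
\bibitem{GG11} V.~Geffert and J.~Gajdo\v{s}. In-place sorting. SOFSEM 2011.
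\bibitem{GKP00} V.~Geffert, J.~Katajainen, and T.~Pasanen. Asymptotically efficient in-place merging. \emph{Theoret. Comput. Sci.} 237, 2000.
\bibitem{HM85} D.~S. Hochbaum and W.~Maass. Approximation schemes for covering and packing problems in image processing and VLSI. \emph{J. ACM} 32, 1985.
\bibitem{HL72} F.~K. Hwang and S.~Lin. A simple algorithm for merging two disjoint linearly ordered sets. \emph{SIAM J. Comput.} 1, 1972.
\bibitem{IKR81} A.~Itai, A.~G. Konheim, and M.~Rodeh. A sparse table implementation of priority queues. ICALP 1981.
\bibitem{KP92} J.~Katajainen and T.~Pasanen. Stable minimum space partitioning in linear time. \emph{BIT} 32:580--585, 1992.
\bibitem{KP94} J.~Katajainen and T.~Pasanen. Sorting multisets stably in minimum space. \emph{Acta Inform.} 31:301--313, 1994.
\bibitem{KP99} J.~Katajainen and T.~Pasanen. In-place sorting with fewer moves. \emph{Inform. Process. Lett.} 70:31--37, 1999.
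\bibitem{Kro69} M.~A. Kronrod. Optimal ordering algorithm without operational field. \emph{Soviet Math. Dokl.} 10, 1969.
\bibitem{Mun86} J.~I. Munro. An implicit data structure supporting insertion, deletion, and search in $O(\log^2n)$ time. \emph{J. Comput. System Sci.} 33, 1986.
\bibitem{MR91} J.~I. Munro and V.~Raman. Sorting multisets and vectors in-place. WADS 1991.
\bibitem{MR92} J.~I. Munro and V.~Raman. Sorting with minimum data movement. \emph{J. Algorithms} 13, 1992.
\bibitem{MR96} J.~I. Munro and V.~Raman. Fast stable in-place sorting with $O(n)$ data moves. \emph{Algorithmica} 16, 1996.
\bibitem{MS76} J.~I. Munro and P.~M. Spira. Sorting and searching in multisets. \emph{SIAM J. Comput.} 5, 1976.
\bibitem{SS92} H.~Shi and J.~Schaeffer. Parallel sorting by regular sampling. \emph{J. Parallel Distrib. Comput.} 14, 1992.
\bibitem{Tra77} L.~Trabb Pardo. Stable sorting and merging with optimal space and time bounds. \emph{SIAM J. Comput.} 6:351--372, 1977.
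\bibitem{XC26} A.~Z. Xu and S.~J. Chick. Near-optimal in-place sorting. arXiv:2607.27040, 2026.
\end{thebibliography}

\end{document}
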